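\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\interior}{\mathop{\mathrm{int}}\nolimits}
\newcommand{\zjx}{\mathsf{z}^j_*}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title[Simple branched coverings by cutting and pasting]{Cobordism of simple branched coverings \\ by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagy proved that the rational cobordism class of a $k$-fold simple branched covering is determined by its target and by its singular submanifolds with their normal bundles, and that rationally these invariants can be prescribed freely. We deduce this theorem from two explicit cobordisms. The proof needs no universal branched covering and no homology, and it shows that inverting $k!$ is enough. We also recover the ranks of the cobordism groups and their computation in dimension $2$.
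\end{abstract}

\maketitle

\section{Introduction}

A \emph{branched covering} $f \colon \tM \to M$ of oriented $n$-manifolds looks near each of its singular points like the self-map $(z,x) \mapsto (z^j,x)$ of $\C \times \R^{n-2}$, for some $j \geq 2$. It is \emph{simple} if distinct singular points have distinct images. The singular points with a given exponent $j$ form a submanifold $V_j \subset \tM$ of codimension $2$. Precise definitions are given in Section \ref{sec:def}.

Fix $k \geq 2$. We write $\Cob^1(n,k)$ for the cobordism group of $k$-fold simple branched coverings of closed oriented $n$-manifolds. It has two versions: $\Cob^1_{SO}(n,k)$, where the $V_j$ carry orientations, and $\Cob^1_O(n,k)$, where they do not. The normal bundle of $V_j$ is classified by a map $a_j$ to $BSO_2$ or $BO_2$, respectively. In the second case $a_j$ represents an element of the oriented bordism group of $BO_2$ twisted by the universal bundle $\gamma$.

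Our purpose is to give a short proof of the following theorem. Its rational part is the main theorem of Nagy \cite[Theorem 1.1]{nagy}.

\begin{thm} \label{thm:main}
The formula $G([f]) = ([M], [a_2], \ldots, [a_k])$ defines homomorphisms of graded $\Omega^{SO}_*$-modules
\begin{align}
G \colon \Cob^1_{SO}(*,k) &\to \Omega^{SO}_* \oplus \bigoplus_{j=2}^k \Omega^{SO}_{*-2}(BSO_2) \,, \tag{a} \\
G \colon \Cob^1_O(*,k) &\to \Omega^{SO}_* \oplus \bigoplus_{j=2}^k \Omega^{\gamma}_{*-2}(BO_2) \,, \tag{b}
\end{align}
and in both cases $G \otimes \id_{\Q}$ is an isomorphism. More precisely, in degree $n$ the kernel of $G$ is annihilated by $(k!)^{2n}$ and its cokernel by $(k!)^n$.
\end{thm}

The other three theorems in the introduction of \cite{nagy} are contained in the next two statements.

\begin{thm} \label{thm:rank}
The $\Z[1/k!]$-module $\Cob^1(n,k) \otimes \Z[1/k!]$ is free. If $\pi$ is the partition function, then its rank is
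\[
\begin{cases}
\pi(m) + (k-1)\sum_{i=0}^{m-1}\pi(i) & \text{for $n=4m$,} \\
(k-1)\sum_{i=0}^{m-1}\pi(i) & \text{for $n=4m-2$ in the oriented case,} \\
0 & \text{in all other cases.}
\end{cases}
\]
\end{thm}

\begin{rem}
Consequently there is no $p$-torsion for primes $p>k$. This fact is announced in \cite{nagy}, where its proof is deferred to Nagy's thesis. We have not seen the thesis.
\end{rem}

\begin{thm} \label{thm:2dim}
Let $A = \Z$ in the oriented case and $A = \Z_2$ in the unoriented case. For $n=2$ let $c_j(f) \in A$ be the number of points of $V_j$, counted with signs or modulo $2$. Then $c = (c_2, \ldots, c_k)$ maps $\Cob^1(2,k)$ isomorphically onto the subgroup of $A^{k-1}$ on which $c_2 + c_4 + \cdots$ is even. In particular $\Cob^1_{SO}(2,k) \cong \Z^{k-1}$ and $\Cob^1_O(2,k) \cong \Z_2^{k-2}$.
\end{thm}

Theorem \ref{thm:main} comes from two constructions. By cutting a hole in a cylinder and passing to a covering space, we make a multiple of any finite covering cobordant to a trivial one (Lemma \ref{lem:trivial}). By attaching disk bundles to a cylinder, we remove singular submanifolds that bound (Lemma \ref{lem:remove}). Both use only elementary differential topology, and both treat the oriented and unoriented cases at once.

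\subsection*{Background}

The only earlier proof of the rational statement that we know is the one in \cite{nagy}. It builds a universal branched covering over a space $B^1(k)$, following the pattern of Rim\'anyi and Sz\H{u}cs \cite{rimanyi-szucs}. Most of the work goes into showing that its generic pullbacks are smooth branched coverings, that every branched covering is such a pullback, and that the inducing map is unique up to homotopy. This identifies $\Cob^1(n,k)$ with $\Omega^{SO}_n(B^1(k))$. The latter group is then computed rationally from the exact sequence of a pair, the rational acyclicity of the symmetric groups, the Atiyah--Hirzebruch spectral sequence and the Pontryagin--Thom construction, and the resulting chain of isomorphisms is compared with $G$. Our proof of Theorem \ref{thm:main} uses none of these steps. What we keep from \cite{nagy} is the description of a branched covering near $V_j$ by a plane bundle and a $(k-j)$-fold covering.

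Classifying spaces for branched coverings go back to Brand \cite{brand} and to Hilden and Little \cite{hilden-little}. Stong \cite{stong} investigated the possible values of $[\tM]-k[M]$.

Both of our constructions have classical ancestors. Lemma \ref{lem:remove} adapts the argument by which Conner and Floyd \cite{conner-floyd} remove the fixed set of a periodic map when its normal data bound. That coverings do not affect rational bordism is also well known, and is usually derived from the bordism spectral sequence and the homology of finite groups, as in \cite{conner-floyd}. Our direct proof is a geometric form of another familiar argument: the transfer class of a finite covering agrees with the degree on each member of a finite open cover, so their difference is nilpotent.

\section{Definitions} \label{sec:def}

Manifolds are smooth and compact, and bundles over them are smooth. A \emph{covering} is unbranched and need not be connected; the $0$-fold covering is empty. We put $H = SO_2$ in the oriented case and $H = O_2$ in the unoriented case.

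\subsection{Branched coverings}

For a vector bundle $\xi$ with structure group $H$, let $E\xi$ be its unit disk bundle and $S\xi$ its unit circle bundle.

\begin{defin}
A \emph{pair} $(V,\xi)$ consists of a manifold $V$, a plane bundle $\xi$ over $V$ with structure group $H$, and an orientation of $TV \oplus \xi$, or equivalently of $E\xi$. A \emph{triple} $(V,\xi,p)$ is a pair together with a finite covering $p$ of $V$.
\end{defin}

The elements of $O_2$ are the maps $z \mapsto az$ and $z \mapsto a\bar{z}$ of $\C$ with $|a|=1$. Replacing $a$ by $a^j$ defines a homomorphism $\mu^j \colon H \to H$, and $(Bz)^j = \mu^j(B)(z^j)$ for $B \in H$. Let $\mu^j\xi$ be the bundle obtained by applying $\mu^j$ to the transition functions of $\xi$. The fibrewise $j$th power is then a well-defined map $\zjx \colon E\xi \to E\mu^j\xi$. Since $\mu^j$ preserves determinants, an orientation of $E\xi$ determines one of $E\mu^j\xi$. Away from the zero-sections $\zjx$ is an orientation-preserving $j$-fold covering.

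The next definition is that of \cite[Section 2]{nagy}, with the normal bundle of $f(V_j)$ identified with $\mu^j\xi_j$.

\begin{defin}
Let $f \colon \tM \to M$ be a smooth map of closed oriented $n$-manifolds, of degree $k$ over every component of $M$. It is a \emph{$k$-fold simple branched covering} if for $2 \leq j \leq k$ there are pairs $(V_j,\xi_j)$, with $V_j$ a closed $(n-2)$-dimensional submanifold of $\tM$, and orientation-preserving embeddings $\tilde{e}_j \colon E\xi_j \to \tM$ and $e_j \colon E\mu^j\xi_j \to M$, such that
\begin{enumerate}
\item[(B1)] $\tilde{e}_j$ is the identity on $V_j$, and $f \circ \tilde{e}_j = e_j \circ \zjx$;
\item[(B2)] the tubes $T_j = e_j(E\mu^j\xi_j)$ are pairwise disjoint;
\item[(B3)] outside $\bigcup_j V_j$ the map $f$ is an orientation-preserving local diffeomorphism.
\end{enumerate}
In the oriented case the orientation of $\xi_j$, or equivalently of $V_j$, belongs to the data. For manifolds with boundary the $V_j$ may have boundary in $\partial\tM$, and over a collar of $\partial M$ the map must be the product of a branched covering $\partial\tM \to \partial M$ with an interval. From now on we drop the words ``$k$-fold simple''.
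\end{defin}

\begin{defin}
Let $(V,\xi,p)$ be a triple in which $p$ has $k-j$ sheets. The \emph{model} $F_j(V,\xi,p)$ is the map onto $E\mu^j\xi$ formed by the disjoint union of $\zjx$ and the pullback of $p$ along $E\mu^j\xi \to V$. Away from the zero-section it is a $k$-fold covering.
\end{defin}

Every branched covering $f$ is a model over each tube $T_j$. Indeed, $\tilde{e}_j(E\xi_j)$ is closed in $f^{-1}(T_j)$, and it is also open there, because $f$ is a local diffeomorphism along $\tilde{e}_j(S\xi_j)$. The rest of $f^{-1}(T_j)$ has no singular points, so it is a $(k-j)$-fold covering of $T_j$. Since $T_j$ deformation retracts to its zero-section, this covering is pulled back from a covering $p_j$ of $V_j$. Thus $f$ is isomorphic to $F_j(V_j,\xi_j,p_j)$ over $T_j$. We call the $(V_j,\xi_j,p_j)$ the \emph{singular triples} of $f$.

\subsection{Cobordism} \label{sec:cob}

Pairs, triples and branched coverings can be restricted to the boundary, added by disjoint union, and negated by reversing orientations. Two closed objects of the same kind are \emph{cobordant} if their difference is a boundary. In each dimension, and for a fixed number of sheets, the cobordism classes form an abelian group.

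\begin{defin}
The cobordism group of $n$-dimensional branched coverings is $\Cob^1(n,k)$, and that of $d$-dimensional pairs is $\Omega^{\gamma}_d(BH)$. The latter is zero for $d<0$.
\end{defin}

Replacing each bundle by its classifying map gives the description of $\Omega^{\gamma}_d(BH)$ used in \cite{nagy}, by maps $a \colon V \to BH$ with $TV \oplus a^*\gamma$ oriented. For $H = SO_2$ this group is $\Omega^{SO}_d(BSO_2)$. So in both cases
\[
G([f]) = \bigl([M], [V_2,\xi_2], \ldots, [V_k,\xi_k]\bigr) \,.
\]
This is well defined, since the target and the singular submanifolds of a cobordism, with their normal bundles, are cobordisms of the corresponding data. These data are compatible with disjoint unions, and with products by closed oriented manifolds, which define the module structures. Hence $G$ is a homomorphism of graded $\Omega^{SO}_*$-modules.

\section{Two cobordisms}

\subsection{Trivializing a covering}

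In this subsection we also allow pairs and triples whose bundles have rank $0$. Such a pair is just an oriented manifold.

\begin{lem} \label{lem:trivial}
Let $(V,\xi,p)$ be a closed triple in which $p$ has $m$ sheets. Suppose that $V$ is the union of open sets $U_0, \ldots, U_r$, over each of which $p$ is trivial. Then the union of $(m!)^r$ copies of $(V,\xi,p)$ is cobordant to a triple whose covering is trivial.
\end{lem}

\begin{proof}
We use induction on $r$. There is nothing to prove for $r=0$, so let $r \geq 1$. Let $P \to V$ be the $m!$-fold covering whose fibre over $x$ is the set of orderings of $p^{-1}(x)$. It is trivial over $U_r$, and the pullback of $p$ to $P$ is trivial.

The compact set $V \setminus U_r$ lies in $U = U_0 \cup \cdots \cup U_{r-1}$. Choose a compact codimension-$0$ submanifold $C \subset U \times (-1,1)$ whose interior contains $(V \setminus U_r) \times \{0\}$, for example a regular superlevel set of a bump function. Put
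\[
X = \bigl(V \times [-1,1]\bigr) \setminus \interior C \,, \qquad
X_{\pm} = \{ (x,t) \in X \mid \pm t > 0 \text{ or } x \in U_r \} \,.
\]
The open sets $X_-$ and $X_+$ cover $X$, and their intersection lies over $U_r$. A trivialization of $P$ over $U_r$ therefore glues the trivial $m!$-fold covering of $X_-$ to the pullback of $P$ to $X_+$. Let $Y \to X$ be the resulting covering. We make $Y$ into a triple by pulling back $\xi$ and $p$ along $Y \to X \to V$, and lifting the orientation of $T(V \times [-1,1]) \oplus \xi$.

The boundary of $Y$ consists of $m!$ copies of $V$ over $V \times \{-1\}$, a copy of $P$ over $V \times \{1\}$, and a closed manifold $V'$ over $\partial C$. With suitable orientations, we get the relation
\[
m! \, [V] = [P] + [V']
\]
in the cobordism group of triples. The triple $P$ has trivial covering. The manifold $V'$ maps into $U$, so it is the union of the preimages of $U_0, \ldots, U_{r-1}$, and its covering is trivial over each of them. Now multiply the relation by $(m!)^{r-1}$ and apply the induction hypothesis to $V'$.
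\end{proof}

\begin{prop} \label{prop:bound}
If a closed $d$-dimensional pair $(V,\xi)$ bounds, and $p$ is any $m$-fold covering of $V$, then the union of $(m!)^d$ copies of $(V,\xi,p)$ bounds.
\end{prop}

\begin{proof}
Triangulate $V$. For $0 \leq i \leq d$ let $U_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. These stars are disjoint and contractible, so $p$ is trivial over $U_i$. By Lemma \ref{lem:trivial} we have $(m!)^d [V,\xi,p] = [V_0,\xi_0,p_0]$ for some triple with $p_0$ trivial. Forgetting the coverings gives $[V_0,\xi_0] = (m!)^d [V,\xi] = 0$, and a trivial covering extends over every null-cobordism.
\end{proof}

\subsection{Removing the singular submanifolds}

\begin{lem} \label{lem:remove}
If all singular triples of a branched covering $f \colon \tM \to M$ bound, then $f$ is cobordant to a covering.
\end{lem}

\begin{proof}
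Let $(W_j,\eta_j,q_j)$ be a null-cobordism of $(V_j,\xi_j,p_j)$, with a product structure over a collar. The part of $E\mu^j\eta_j$ that lies over $\partial W_j$ is identified with $T_j$, and over it the model $F_j(W_j,\eta_j,q_j)$ agrees with $f$. So we can glue these models to $f \times \id_{[0,1]}$, along $T_j \times \{1\}$ in the target and along $f^{-1}(T_j) \times \{1\}$ in the source. The result is a map $h$ of oriented manifolds, with target
\[
Z = \bigl(M \times [0,1]\bigr) \cup \bigcup_{j=2}^k E\mu^j\eta_j \,.
\]
The boundary of $Z$ is the disjoint union of $M \times \{0\}$ and
\[
M' = \Bigl(\bigl(M \setminus \textstyle\bigcup_j \interior T_j\bigr) \times \{1\}\Bigr) \cup \textstyle\bigcup_j S\mu^j\eta_j \,.
\]
Near $M'$ the map $h$ is a covering. All corners of $Z$ lie in $M'$, so we may smooth them and lift the smooth structure, together with a collar of $M'$, to the source.

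The singular submanifolds of $h$ are $(V_j \times [0,1]) \cup W_j$, and $h$ equals $\zjx$ on the disk bundles $(E\xi_j \times [0,1]) \cup E\eta_j$ around them. We shrink the disks to radius $1/2$ in the source and $2^{-j}$ in the target, so that the tubes miss $M'$. After rescaling these disks, (B1)--(B3) hold. Thus $h$ is a cobordism between $f$ and a covering of $M'$.
\end{proof}

\section{Applications}

\subsection{Rational calculations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec:cob} that $G$ is a homomorphism of graded modules, so it remains to bound its kernel and cokernel in degree $n$. Put $N = (k!)^n$. This is a multiple of $(m!)^d$ whenever $m \leq k$ and $0 \leq d \leq n$.

\emph{The kernel.} Suppose that $G([f]) = 0$. Then the pairs $(V_j,\xi_j)$ bound, so by Proposition \ref{prop:bound} the singular triples of the union of $N$ copies of $f$ bound. By Lemma \ref{lem:remove}, $N[f] = [g]$ for a covering $g$ of some manifold $M'$. Since $[M'] = N[M] = 0$, Proposition \ref{prop:bound} in rank $0$ gives $N[g] = 0$. Hence $N^2[f] = 0$.

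\emph{The cokernel.} The trivial $k$-fold covering of $M$ is sent to $([M],0,\ldots,0)$, so the image of $G$ contains the summand $\Omega^{SO}_n$. Next fix $j$ and a closed $(n-2)$-dimensional pair $(V,\xi)$, and take the model $F_j(V,\xi,p)$ with $p$ trivial. Its boundary is a $k$-fold covering of the oriented manifold $S\mu^j\xi$, which bounds $E\mu^j\xi$. By Proposition \ref{prop:bound} in rank $0$, the union of $N$ copies of this covering is the boundary of a covering $q$. Glue $-q$ to $N$ copies of the model. This gives a closed branched covering whose $j$th singular pair is $N$ copies of $(V,\xi)$, and which has no other singular points. After subtracting the trivial covering of its target, we see that $N[V,\xi]$, placed in the summand with index $j$, lies in the image of $G$. Hence $N$ annihilates the cokernel.
\end{proof}

Theorem \ref{thm:rank} is now a standard computation of the target of $G$. We follow \cite[Section 4.1]{nagy}, with $R = \Z[1/k!]$ in place of $\Q$.

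\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Theorem \ref{thm:main}, $G \otimes \id_R$ is an isomorphism. Note that $2$ is invertible in $R$. By the theorems of Thom \cite{thom} and Milnor \cite{milnor}, $\Omega^{SO}_t \otimes R$ is free of rank $\pi(i)$ for $t=4i$, and vanishes for other $t$. The Atiyah--Hirzebruch spectral sequence converging to $\Omega^{\gamma}_*(BH) \otimes R$ therefore has $E^2_{s,t} = H_s(BH;R_w) \otimes \Omega^{SO}_t$, where $R_w$ is twisted by the orientations of $\gamma$.

For $H = SO_2$ the module $H_s(BH;R_w)$ is $R$ for even $s \geq 0$ and zero otherwise. For $H = O_2$ it is the anti-invariant part of $H_s(BSO_2;R)$ under the deck transformation of $BSO_2 \to BO_2$. This transformation negates the Euler class, so we get $R$ for $s = 2, 6, 10, \ldots$ and zero otherwise. In both cases $E^2$ is free and lies in even total degrees, so the sequence collapses and $\Omega^{\gamma}_{n-2}(BH) \otimes R$ is free. Its rank is $\sum_{i=0}^{m-1}\pi(i)$ if $n=4m$, or if $n=4m-2$ and $H=SO_2$, and it is zero otherwise. The target of $G$ consists of $\Omega^{SO}_n$ and $k-1$ copies of $\Omega^{\gamma}_{n-2}(BH)$.
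\end{proof}

\subsection{Branched coverings in dimension $2$}

Here we need one more classical fact. The cobordism group of $k$-fold coverings of closed oriented surfaces is $\Omega^{SO}_2(BS_k) \cong H_2(S_k;\Z)$, where $S_k$ is the symmetric group. By Schur \cite{schur}, this group is zero for $k \leq 3$. For $k \geq 4$ it is $\Z_2$, and the lifts of $(1\,2)$ and $(3\,4)$ to Schur's double cover do not commute. Hence it is generated by the covering of the torus with these two monodromies. The null-cobordism of this torus used below occurs in homological form in \cite[Section 4.2]{nagy}, and for regular coverings in Samperton \cite[Section 2.1]{samperton}.

\begin{proof}[Proof of Theorem \ref{thm:2dim}]
We have $\Omega^{\gamma}_0(BH) \cong A$ and $c_j(f) = [V_j,\xi_j]$, so $c$ is a homomorphism. Suppose that $c(f) = 0$. Coverings of finite sets are trivial, so the singular triples of $f$ bound, and by Lemma \ref{lem:remove} $f$ is cobordant to a covering. To prove injectivity it thus suffices to fill in the above covering of the torus, for $k \geq 4$. It bounds the branched covering of $D^2 \times S^1$ formed by the maps $(z,w) \mapsto (z^2,w)$ and $(z,w) \mapsto (z,w^2)$ and $k-4$ copies of the identity.

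To find the image, note that the monodromy around a point of $f(V_j)$ is a $j$-cycle, which is odd exactly when $j$ is even. On each component of $M$ the product of these monodromies is a product of commutators. Hence $c_2 + c_4 + \cdots$ is even.

Conversely, let $c_2, \ldots, c_k$ be integers that satisfy this condition, and for each $j$ take $|c_j|$ copies of a $j$-cycle. Their product is an even permutation, so it is a product of commutators in $S_k$. These cycles are therefore the boundary monodromies of a covering of some compact oriented surface. Cap off each boundary circle with the appropriate model $F_j$ over a point, and in the oriented case give this point the sign of $c_j$. The result is a branched covering with the prescribed invariants.

Finally, a subgroup of index $2$ in $A^{k-1}$ is isomorphic to $\Z^{k-1}$ if $A=\Z$, and to $\Z_2^{k-2}$ if $A=\Z_2$.
\end{proof}

\end{document}
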